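\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{remark}[prop]{Remark}
\newtheorem{qu}[prop]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{On the global rigidity of weakly convex polyhedra and ball-polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the theorems of Cauchy and Alexandrov, and not only their infinitesimal
version, extend to non-convex polyhedra with vertices in convex position. We prove that they
do for polyhedra in which each face lies on a sphere of a given radius enclosing all the other
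vertices. In dual terms, every spherical cone-metric on the sphere with at least three cone
points, all of angle less than $2\pi$, is the Gauss image of an intersection of unit balls in
$\R^3$, and this intersection is unique when it is standard. It follows that a standard
ball-polyhedron is determined by its combinatorics and its face angles.
\end{abstract}

\section{A global question on weakly convex polyhedra}

\paragraph{The question.}

Cauchy \cite{Cau} proved that a convex polyhedron is determined by its combinatorics and the
shapes of its faces. Alexandrov \cite{Ale} went further: every Euclidean cone-metric on the
sphere with cone angles less than $2\pi$ is induced on exactly one, possibly flat, convex
polyhedron. Without convexity, uniqueness can fail even locally \cite{Con}.

Part of this theory survives for \emph{weakly convex} polyhedra, those whose vertices are the
vertices of a convex polyhedron. Call a polyhedron \emph{decomposable} if it can be
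triangulated without new vertices, and \emph{codecomposable} if the same holds for its
complement in its convex hull. Schlenker \cite{Sch1} showed that decomposable polyhedra
inscribed in an ellipsoid are infinitesimally rigid. Connelly and Schlenker \cite{CS} asked
whether weak convexity can replace the ellipsoid. They proved this for two classes, and
related the general case to the positivity of a symmetric matrix $\Lambda$. After the
star-shaped case \cite{Sch2}, Izmestiev and Schlenker \cite{IS} established the positivity,
and hence infinitesimal rigidity, for all weakly convex polyhedra that are decomposable and
codecomposable.

These results do not compare two polyhedra that are far from each other. Cauchy's count of
sign changes does, but it has only been extended to polyhedra whose non-convex vertices are
few or of special types \cite{Sto,RR}. This leaves the following problem.

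\begin{qu}\label{q:main}
Let $P$ and $P'$ be weakly convex, decomposable and codecomposable polyhedra with triangular
faces. If they have the same combinatorics and the same edge lengths, are they congruent? Is
there a corresponding existence theorem?
\end{qu}

We do not settle this question in general. We answer both parts for an open class of
polyhedra, which contains the convex ones and allows any number of non-convex edges.

\paragraph{$R$-convex polyhedra.}

The class is obtained by replacing support planes by support spheres.

\begin{defi}
Let $R>0$. A polyhedron bounded by a triangulated sphere is \emph{$R$-convex} if the three
vertices of each face lie on a sphere of radius $R$ which has all the other vertices in its
interior.
\end{defi}

An $R$-convex polyhedron is weakly convex. It is a three-dimensional $\alpha$-shape in the
sense of \cite{EKS}: it is the union of those cells of the farthest-point Delaunay subdivision
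of its vertices whose circumradius is less than $R$. It is therefore decomposable and
codecomposable, see \cite{BN2}.

\begin{remark}\label{rk:examples}
A convex polyhedron with triangular faces is $R$-convex for all large $R$. There are
$R$-convex polyhedra with arbitrarily many non-convex edges.
\end{remark}

\begin{proof}
Take a convex polyhedron in which no four vertices of a face are concyclic. Cut each face
into triangles whose circumcircles enclose the other vertices of that face. The result is
$R$-convex for large $R$, and stays so when the vertices are moved slightly. Starting from a
prism over a polygon with many sides, such a motion can make many of the added diagonals
non-convex.
\end{proof}

\begin{thm}\label{tm:cauchy}
Two $R$-convex polyhedra, for the same $R$, with the same combinatorics and the same edge
lengths are congruent.
\end{thm}

\paragraph{Ball-polyhedra.}

From now on $R=1$. The centers of the support spheres of $P$ are the vertices of the
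intersection of the unit balls centered at the vertices of $P$. This dual object gives the
natural setting for an existence theorem.

A \emph{ball-polyhedron} is an intersection $B$ of finitely many closed unit balls in $\R^3$
with non-empty interior. We assume that it has at least three faces. It is \emph{simple} if
each vertex is on exactly three faces. It is \emph{standard} if it has at least four faces and
the intersection of any two faces is empty, a vertex or an edge. The outer unit normals at a
vertex of $B$ form a convex spherical polygon. Each edge of $B$ gives a side of the polygon at
each of its two ends, and these sides have the same length, the exterior dihedral angle.
Gluing the polygons along these sides produces the \emph{Gauss image} of $B$. It is a sphere
with a metric of curvature $1$, and it has one cone point for each face of $B$.

Call a metric on the sphere a \emph{convex spherical metric} if it has curvature $1$ outside
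finitely many cone points, at least three, all of angle less than $2\pi$. Our main result is
the following.

\begin{thm}\label{tm:main}
The Gauss images of ball-polyhedra are exactly the convex spherical metrics. Moreover:
\begin{enumerate}
\item the ball-polyhedra with a given Gauss image form a connected family, up to congruence;
\item if one of them is standard, they are all congruent;
\item for each $n\geq 4$, the Gauss images of simple standard ball-polyhedra form an open dense
set among the convex spherical metrics with $n$ cone points.
\end{enumerate}
\end{thm}

The combinatorics is not prescribed here; it is determined by the metric. The word
``standard'' cannot be dropped from (2), because two faces which share two edges act as a
hinge (Section \ref{sec:hinge}).

\begin{cor}\label{cor:angles}
A standard ball-polyhedron is determined, up to congruence, by its combinatorics and its face
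angles. If it is simple, it is also determined by its combinatorics and its dihedral angles.
\end{cor}

\begin{proof}
Suppose that two standard ball-polyhedra have the same combinatorics and face angles. Their
tangent cones at corresponding vertices are strictly convex polyhedral cones with equal face
angles. Cauchy's count of sign changes applies to these cones without modification, and shows
that the dihedral angles agree. So corresponding normal polygons are congruent, the Gauss
images are isometric, and Theorem \ref{tm:main} applies. In the simple case the normal
polygons are triangles, and the dihedral angles give their sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:cauchy}]
Let $P$ be $1$-convex, with vertices $x_1,\dots,x_n$, and let $B$ be the intersection of the
unit balls centered at the $x_i$. The centers of the support spheres of $P$ are $2n-4$
distinct points of $B$, so $B$ has interior points. The unit sphere centered at $x_i$ contains
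at least three of these centers. It meets $B$ in an intersection of caps smaller than
hemispheres, which therefore has interior points. Hence $B$ has $n$ faces.

Each of the $2n-4$ centers is a vertex of $B$ on exactly three faces, and by Euler's formula
there is no other vertex. Thus $B$ is simple, standard, and combinatorially dual to $P$. Its
Gauss image is glued from spherical triangles whose chords are the edges of $P$. It depends
only on the combinatorics and the edge lengths of $P$, and Theorem \ref{tm:main} applies.
\end{proof}

\paragraph{Earlier work on ball-polyhedra.}

Bezdek and Nasz\'odi \cite{BN2} deduced from \cite{IS} that a simple standard ball-polyhedron
is \emph{locally} determined by its dihedral angles. Global rigidity with respect to the face
angles was known when all faces are triangles \cite{BN1}, and for the ``normal''
ball-polyhedra of \cite{Bez}, whose centers form a convex polyhedron dual to $B$. The general
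statements of Corollary \ref{cor:angles} are left open in those papers. We know of no later
proof, and of no earlier existence theorem.

The Gauss image is the invariant by which Hodgson and Rivin \cite{HR} characterized compact
convex hyperbolic polyhedra, for which the cone angles exceed $2\pi$. Theorem \ref{tm:main} is
a Euclidean counterpart of their result, for cone angles less than $2\pi$.

\paragraph{The argument.}

As in \cite{Ale,HR}, we study the map sending a ball-polyhedron to its Gauss image. In those
works injectivity comes first, from Cauchy's argument. Here it has to come last. The map is
not differentiable where the combinatorics changes, and it collapses open sets. We show that
the positivity of $\Lambda$ prevents it from folding (Section \ref{sec:inf}), that it is proper
(Section \ref{sec:proper}), and that the collapsed sets do not fold it either (Section
\ref{sec:hinge}). In Section \ref{sec:count} we conclude by counting preimages.

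\section{The Gauss image}\label{sec:gauss}

\paragraph{Faces, edges and vertices.}

We first recall the structure of a ball-polyhedron; compare \cite{BLNP}. For
$x=(x_1,\dots,x_n)$, let $B(x)$ be the intersection of the closed unit balls centered at the
$x_i$. Let $S_i$ be the unit sphere centered at $x_i$, and $F_i=S_i\cap B(x)$.

For $n\geq 3$, let $\cB_n$ be the space of those $x$ for which $B(x)$ has interior points and
the $F_i$ are $n$ distinct two-dimensional faces, taken modulo orientation-preserving
isometries. Equivalently, each $x_i$ lies on a unit sphere which has the other points in its
interior. This is an open condition, so $\cB_n$ is a manifold of dimension $N=3n-6$.

\begin{lemma}\label{lm:between}
Let $p\in F_m$. Suppose that $p-x_m$ is a positive combination of two or more distinct vectors
$p-x_i$ with $p\in S_i$. Then $F_m=\{p\}$.
\end{lemma}

\begin{proof}
The coefficients have sum $s>1$. If $p+z\in B(x)$, then $|z|^2+2z\cdot(p-x_i)\leq 0$ for each
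of these $i$. Summing gives $|p+z-x_m|^2\leq 1-(s-1)|z|^2$.
\end{proof}

Let $x\in\cB_n$ and $p\in\partial B(x)$. The vectors $p-x_i$ with $p\in S_i$ lie in an open
hemisphere, and their spherical convex hull is the set of outer unit normals at $p$. By Lemma
\ref{lm:between} each of them is a corner of this hull, and any three are linearly
independent. So $p$ is interior to a face, interior to an edge, or a vertex, according as it
lies on one, two, or more spheres. Each face is a convex spherical disk. No whole circle
$S_i\cap S_j$ lies in $B(x)$, since $F_i$ and $F_j$ would then make up all of $\partial B(x)$.
We thus have a cell decomposition of $\partial B(x)$.

Define $\alpha_{ij}\in(0,\pi)$ by $|x_i-x_j|=2\sin(\alpha_{ij}/2)$. An edge $e$ between $F_i$
and $F_j$ has exterior dihedral angle $\alpha_e=\alpha_{ij}$. It is an arc of a circle of
radius $\cos(\alpha_e/2)$, and we call its central angle $\psi_e$. Its geodesic curvature in
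both faces is $\tan(\alpha_e/2)$.

The normal polygon at a vertex $p$ is called the \emph{cell} of $p$, and its corner $p-x_i$ is
labeled $i$. The cells form a decomposition $\cC(x)$ of the Gauss image $\Phi(x)$, dual to that
of $\partial B(x)$. We use the same name for an edge of $B(x)$ and the dual edge of $\cC(x)$.
The complex $\cC(x)$ has no loops, but it can have \emph{parallel} edges, that is, distinct
edges with the same ends. A \emph{triangulation of $x$} is obtained by cutting the cells along
diagonals. It has $N$ edges, and an edge from $i$ to $j$ has length $\alpha_{ij}$.

The angle of the cell of $p$ at $i$ is the exterior angle of $F_i$ at $p$. By the
Gauss--Bonnet formula, the cone angle of $\Phi(x)$ at $i$ is $2\pi-\kappa_i$, where
\begin{equation}\label{eq:kappa}
\kappa_i=\operatorname{area}(F_i)+\sum_{e\subset F_i}\psi_e\sin(\alpha_e/2)>0~.
\end{equation}
So $\Phi(x)$ is a convex spherical metric.

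\paragraph{The space of metrics.}

Let $\cM_n$ be the space of convex spherical metrics on the oriented sphere with $n$ labeled
cone points, up to isometries preserving orientation and labels, with the bi-Lipschitz
topology. We use two classical facts, for which see \cite{Ale,LT,IPW}.
\begin{itemize}
\item $\cM_n$ is a connected manifold of dimension $N$.
\item Suppose that $g\in\cM_n$ is cut into convex spherical triangles with vertices at the cone
points, parallel edges being allowed. Then the edge lengths are smooth local coordinates near
$g$.
\end{itemize}
The second fact rests on two observations that we will also use directly. A geodesic of length
less than $\pi$ between marked points deforms uniquely with the metric. An
orientation-preserving isometry fixing three points is the identity.

Theorem \ref{tm:main} is a statement about the map $\Phi:\cB_n\to\cM_n$.

\paragraph{Limits.}

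The next lemma allows some balls to become superfluous in the limit.

\begin{lemma}\label{lm:limit}
Let $x^k\in\cB_n$ have a common triangulation $\tau$, and converge to some
$x\in(\R^3)^n$. Suppose that $B(x)$ has interior points, and that the triangles of $\tau$
converge to non-degenerate spherical triangles. Then the limit triangles subdivide the cells
of $B(x)$ and, glued according to $\tau$, they form the Gauss image of $B(x)$.
\end{lemma}

\begin{proof}
The bodies $B(x^k)$ converge to $B(x)$. Each triangle belongs to a vertex of $B(x^k)$. This
vertex converges to a point $p$ with three independent normals, that is, to a vertex of $B(x)$.
The limit triangle lies in the cell of $p$. Distinct triangles have disjoint interiors in the
unit sphere, and so do their limits.

For $u$ in the cell of $p$, the point of $B(x^k)$ with normal $u$ tends to $p$. The radii of
the circles carrying the edges are bounded below, because $B(x)$ has interior points. So the
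normals at those points of $\partial B(x^k)$ which are within distance $\rho$ of $p$, and are
not vertices, cover an area $O(\rho)$. Hence the limit triangles fill the cell of $p$.

Consider now two triangles sharing an edge $ij$ of $\tau$. Their vertices in $B(x^k)$ coincide
or are joined by an arc of $S_i\cap S_j$. If the arc is absent or shrinks to a point, the limit
triangles are adjacent inside one cell. Otherwise its limit is an arc in $\partial B(x)$
joining two vertices. This arc has no vertex in its interior, since all normals at an interior
point are orthogonal to it. So it is an edge of $B(x)$. Its circle lies on only two unit
spheres, so $ij$ is the common side of the two cells.

We therefore have a map from the glued limit triangles to the Gauss image of $B(x)$. It is a
local isometry away from the vertices and has degree one, so it is an isometry.
\end{proof}

If the limit $x$ is in $\cB_n$, the triangles cannot degenerate, since any three normals
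$p-x_i$ at a point are independent. The lemma and its proof then give the following.

\begin{cor}\label{cor:stable}
The map $\Phi$ is continuous. If $x'$ is close to $x\in\cB_n$, then $\cC(x')$ is obtained from
$\cC(x)$ by adding diagonals. These correspond to the edges of $B(x')$ which are close to a
single vertex of $B(x)$.
\end{cor}

\section{Infinitesimal deformations}\label{sec:inf}

\paragraph{Outline.}

Let $T$ be a triangulation of a polyhedron. For an interior edge $e$, let $\theta_e$ be the
sum of the dihedral angles at $e$, as a function of the edge lengths. Following \cite{CS}, put
$\Lambda=(\partial\theta_e/\partial l_{e'})$, where $e,e'$ range over the interior edges. The
main outside result that we use is the following.

\begin{thm}[Izmestiev--Schlenker \cite{IS}]\label{tm:IS}
Let $T$ be a triangulation of a three-dimensional convex polyhedron, whose only vertices are
those of the polyhedron. Then $\Lambda$ is positive definite.
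\end{thm}

Let $x\in\cB_n$. Give the points $x_i$ velocities, and let $l'_{ij}$ be the resulting
derivative of $|x_i-x_j|$. A set of points \emph{moves rigidly} if its velocities are the
values of a Killing field. A cell moves rigidly if the $x_i$ labeling its corners do, and the
Killing field is then unique. The velocities are \emph{trivial} if all $n$ points move rigidly.

We need two lemmas. For simple standard ball-polyhedra the first one is the infinitesimal
rigidity behind the theorem of \cite{BN2}, and we follow their idea of using the Delaunay
subdivision.

\begin{lemma}\label{lm:rigid}
Suppose that every cell moves rigidly. If two cells share an edge which is not parallel to
another edge of $\cC(x)$, they have the same Killing field. In particular, if $\cC(x)$ has no
parallel edges, the velocities are trivial.
\end{lemma}

The second lemma controls a change of combinatorics. Call $x$ a \emph{flip point} if
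$\cC(x)$ has no parallel edges, all its cells are triangles except for one quadrilateral, the
four centers of this quadrilateral are not coplanar, and neither of its diagonals has the same
ends as an edge of $\cC(x)$.

\begin{lemma}\label{lm:flip}
Let $x$ be a flip point, with quadrilateral $1234$. If the velocities are not trivial and
$l'_{ij}=0$ for every edge $ij$ of $\cC(x)$, then $l'_{13}\,l'_{24}<0$.
\end{lemma}

\paragraph{The Delaunay subdivision.}

For $q\in\R^3$ let $r(q)=\max_i|q-x_i|$, so that $B(x)=\{r\leq 1\}$. Let $D(q)$ be the convex
hull of the $x_i$ which attain the maximum. The polytopes $D(q)$ are the faces of the
farthest-point Delaunay subdivision of the convex hull $K$ of the $x_i$. For such a face $D$,
the set $V_D=\{q: D\subset D(q)\}$ is a convex polyhedron of dimension $3-\dim D$. The
correspondence $D\mapsto V_D$ reverses inclusions. If $V_D$ is bounded, then $K$ is
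three-dimensional and $D$ is not contained in its boundary.

Call a three-dimensional face \emph{small} if its circumradius is less than $1$. If $K$ is
three-dimensional, choose a triangulation $T$ which refines the subdivision and has no new
vertices. Every $x_i$ is a vertex of $K$, so Theorem \ref{tm:IS} applies to $T$.

Let $I$ be the set of edges of $T$ which lie in a small face and whose ends do not label two
corners of one cell. We claim that
\begin{equation}\label{eq:inner}
\text{each edge in $I$ is interior, and all Delaunay $3$-faces containing it are small.}
\end{equation}
Indeed, let $ij\in I$, and let $D$ be the smallest Delaunay face containing it. The set $V_D$
has a point where $r<1$. It has no point where $r=1$. Such a point would be in $F_i\cap F_j$,
so that these faces would share a vertex, and $i,j$ would be corners of its cell. Hence $r<1$
on the connected set $V_D$, which proves the claim.

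\paragraph{Proof of Lemma \ref{lm:rigid}.}

The total angle around an edge of $I$ remains equal to $2\pi$ when the points move. By
\eqref{eq:inner}, each edge of a tetrahedron around it is either in $I$ or has $l'=0$. So the
vector $(l'_e)_{e\in I}$ is in the kernel of the principal submatrix of $\Lambda$ indexed by
$I$. By Theorem \ref{tm:IS} it vanishes. Therefore each small face moves rigidly. The Delaunay
$3$-faces of circumradius $1$ correspond to cells, so they also move rigidly.

Let $e$ be the only edge between $F_i$ and $F_j$. Then $[x_i,x_j]$ is a Delaunay edge, and
$V=V_{[x_i,x_j]}$ is a convex polygon, possibly unbounded. The set $V\cap B(x)$ is the
intersection of $V$ with the disk bounded by $S_i\cap S_j$. Its boundary consists of the arc
$e$ and of a path in $\partial V$ joining the ends of $e$.

Along this path $D(q)$ has dimension $2$ or $3$, and $r\leq 1$. If the path meets no vertex of
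$V$, the two cells at the ends of $e$ have the same labels, hence the same Killing field.
Otherwise the two cells are connected by a chain of $3$-faces which move rigidly, and
consecutive members of the chain share three non-collinear points. Again the Killing fields
agree. \qed

\paragraph{Proof of Lemma \ref{lm:flip}.}

Let $p$ be the vertex with cell $1234$. The tetrahedron $\sigma=D(p)$ belongs to $T$. Write
$p=\sum_{i=1}^4\lambda_ix_i$ with $\sum\lambda_i=1$. The vectors $p-x_i$ are the corners of a
convex quadrilateral and $\sum\lambda_i(p-x_i)=0$, so the signs of the $\lambda_i$ alternate.
We may assume that $\lambda_1,\lambda_3>0$ and $\lambda_2,\lambda_4<0$.

Let $w$ be the direction in which $V_D$ leaves $p$, where $D$ is the face of $\sigma$ opposite
to $x_m$. Then $w$ is orthogonal to $D$, and $w\cdot(x_m-x_i)>0$ for $x_i\in D$. The derivative
of $r$ along $w$ is
$$ w\cdot(p-x_i)=\lambda_m\, w\cdot(x_m-x_i)~, $$
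which has the sign of $\lambda_m$.

So $r$ increases along both sides of the polygon $V_{[x_2,x_4]}$ at $p$. By convexity $r>1$ on
the rest of this polygon, and no small face contains $[x_2,x_4]$. Similarly $r$ decreases along
both sides of $V_{[x_1,x_3]}$ at $p$. Since $x$ is a flip point, $F_1\cap F_3=\{p\}$, and so
$r<1$ on the rest of that polygon. Thus $13$ is an interior edge of $T$, and all $3$-faces
around it other than $\sigma$ are small.

Let $l'$ be the vector of derivatives on $J=I\cup\{13\}$. The tetrahedra around the edges of
$J$ have only one edge outside $J$ whose length can vary. It is the edge $24$, and it occurs
only in $\sigma$. Let $k>0$ be the derivative of the dihedral angle of $\sigma$ at $13$ with
respect to the length of the opposite edge $24$. The total angles are constant, so
$$ (\Lambda l')_e=0\quad (e\in I)~,\qquad (\Lambda l')_{13}=-k\,l'_{24}~. $$
Hence $l'\cdot\Lambda l'=-k\,l'_{13}l'_{24}$. If $l'\neq0$, this is positive by Theorem
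\ref{tm:IS}. If $l'=0$, then $l'_{24}=0$ as well. All cells then move rigidly, and the
velocities are trivial by Lemma \ref{lm:rigid}. \qed

\section{Compactness}\label{sec:proper}

We will need compactness also when the curvature at one cone point tends to zero.

\begin{lemma}\label{lm:compact}
Let $x^k\in\cB_n$ and $\eta>0$. Suppose that the cone points of $\Phi(x^k)$ are at mutual
distances at least $\eta$, and that $\kappa_i\geq\eta$ for all $i$, with the possible exception
of $i=n$ if $n\geq4$. After translating and passing to a subsequence, the $x^k$ have a common
triangulation $\tau$ and converge to some $x$, and:
\begin{enumerate}
\item $B(x)$ has interior points;
\item if a triangle of $\tau$ degenerates, then its angle at some vertex $m$ tends to $\pi$,
and $\kappa_m\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The configurations have diameter at most $2$, and there are finitely many combinatorial types.
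So we may assume that $\cC(x^k)$ and $\tau$ are constant, and that the points, the vertices and
the angles $\psi_e$ all converge. Each edge of $\tau$ has length at least $\eta$.

Suppose that (1) fails. Then $B(x)$ is a point $p$, and the diameter $\delta$ of $B(x^k)$ tends
to $0$. Call an edge \emph{large} if $\psi_e$ has a positive limit. By \eqref{eq:kappa}, each
face with $\kappa_i\geq\eta$ has a large edge.

Let $e$ be a large edge between $F_i$ and $F_j$, and let $\rho=\cos(\alpha_e/2)$ be its radius.
The intersection of the balls $i$ and $j$ has diameter $2\rho$, and lies in a slab of width
$2\rho^2$ orthogonal to $x_i-x_j$. It contains $B(x^k)$, which contains $e$. So $\rho$ is
comparable to $\delta$. Any other large edge is an arc with radius comparable to $\delta$ and
with central angle bounded below, contained in this slab of width $O(\delta^2)$. Its plane must
become parallel to the slab. Hence there is a unit vector $u$ such that the two centers
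attached to any large edge converge to $p+u$ and $p-u$.

Consider a triangle $ijm$ of $\tau$ whose side $ij$ is large. The point $x_m^k$ stays away from
$x_i^k$ and $x_j^k$, so it converges to neither of the points $p\pm u$. Thus $F_m$ has no large
edge, and $m$ is the exceptional index $n$. The angle of the triangle at $n$ tends to $\pi$,
because its two other corners become antipodal. Each of the $n-1\geq3$ other faces has a large
edge, so there are at least two large edges. This gives four triangles whose angles at $n$ tend
to $\pi$. But the cone angle at $n$ is less than $2\pi$, a contradiction.

For (2), let $p$ be the limit of the vertex to which the triangle belongs. The three limit
normals are distinct, and by (1) they lie in an open hemisphere. If they are dependent, then
one of them, $p-x_m$, lies between the other two, and the angle at $m$ tends to $\pi$. By Lemma
\ref{lm:between} the face $F_m$ of $B(x^k)$ shrinks to $p$. By (1) the radii of its edges are
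bounded below, so their central angles tend to $0$. Now \eqref{eq:kappa} gives $\kappa_m\to0$.
\end{proof}

\begin{cor}\label{cor:proper}
The map $\Phi:\cB_n\to\cM_n$ is proper.
\end{cor}

\begin{proof}
If $\Phi(x^k)$ converges in $\cM_n$, then Lemma \ref{lm:compact} applies and no triangle
degenerates. By Lemma \ref{lm:limit} the Gauss image of the limit $B(x)$ has $n$ cone points.
So $B(x)$ has $n$ faces, and $x\in\cB_n$.
\end{proof}

\section{Hinges}\label{sec:hinge}

Suppose that a triangulation $\tau$ of $x$ has two parallel edges $e_1,e_2$, joining $a$ and
$b$. They cut the sphere into two disks. Let $X_1$ and $X_2$ be the sets of centers labeling
the vertices of these disks. Each has at least three points, and they have only $x_a$ and $x_b$
in common. Let $x(\varphi)$ be obtained by rotating $X_2$ through an angle $\varphi$ about the
line $x_ax_b$. This preserves the lengths of all edges of $\tau$. Put $\Gamma=S_a\cap S_b$.

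\begin{lemma}\label{lm:hinge}
Suppose that $\cC(x)=\tau$, and let $\psi_1,\psi_2$ be the central angles of $e_1,e_2$. For a
suitable direction of rotation, $x(\varphi)\in\cB_n$ and $\Phi(x(\varphi))=\Phi(x)$ whenever
$-\psi_2\leq\varphi\leq\psi_1$. The complex $\cC(x(\varphi))$ is $\tau$ inside this interval.
It is $\tau$ with $e_1$ erased at $\varphi=\psi_1$, and $\tau$ with $e_2$ erased at
$\varphi=-\psi_2$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:stable}, the set of $\varphi$ for which $x(\varphi)\in\cB_n$ has complex
$\tau$ is open. On its component containing $0$, the metric $\Phi(x(\varphi))$ is constant. The
vertices of $B$ which belong to triangles of the second disk rotate with $X_2$, and the others
are fixed. So all central angles are constant, except those of $e_1$ and $e_2$.

These two arcs lie on $\Gamma$. Orient them so that $F_a$ is on their left. Then the second
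disk contains the triangle at the beginning of one arc and the triangle at the end of the
other. Their central angles are therefore $\psi_1-\varphi$ and $\psi_2+\varphi$.

At an end of the component, $x(\varphi)$ is still in $\cB_n$ by Corollary \ref{cor:proper}. By
Corollary \ref{cor:stable} some edge has shrunk to a point there. This can only be $e_1$, at
$\varphi=\psi_1$, or $e_2$, at $\varphi=-\psi_2$.
\end{proof}

We call this family a \emph{hinge segment}. The next lemma describes what happens at its ends.

\begin{lemma}\label{lm:end}
Suppose that $\cC(x)$ is $\tau$ with $e_1$ erased, and let $acbd$ be the resulting
quadrilateral. Near $x$ there is a smooth function $\psi$, vanishing at $x$ and varying at unit
speed under the rotation, with the following properties.
\begin{enumerate}
\item The quadrilateral is cut by $ab$ if $\psi>0$, is not cut if $\psi=0$, and is cut by $cd$
if $\psi<0$.
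\item If the distances $ab,ac,cb,bd,da$ are fixed, then $|x_c-x_d|$ is a strictly increasing
function of $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be the vertex with cell $acbd$. The balls $c$ and $d$ cut out of $\Gamma$ two closed
arcs, of central angles $2w_c$ and $2w_d$, both less than $2\pi$. Their midpoints lie in the
half-planes bounded by the line $x_ax_b$ which contain $x_c$ and $x_d$ respectively.

The spheres $S_c$ and $S_d$ cross $\Gamma$ transversally at $p$. Since $ab$ is a diagonal of
the cell, no edge of $B(x)$ leaves $p$ along $\Gamma$. So the two arcs end at $p$ from opposite
sides. For nearby configurations, let $\psi$ be the signed angle by which they overlap near
$p$. It varies at unit speed under the rotation, because $c$ and $d$ are in different disks.
There is an edge along $\Gamma$ near $p$ exactly when $\psi>0$, and the four spheres meet near
$p$ exactly when $\psi=0$. Together with Corollary \ref{cor:stable}, this gives (1).

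Both arcs contain the edge $e_2$. So at $x$ their complements in $\Gamma$ are disjoint and have
total angle less than $2\pi$, which means that $w_c+w_d>\pi$. The angle from one half-plane to
the other is $w_c+w_d-\psi$, and it lies in $(\pi,2\pi)$. Increasing $\psi$ brings it closer to
$\pi$, and so increases $|x_c-x_d|$.
\end{proof}

In particular, such an $x$ is an end of a hinge segment. Call $x\in\cB_n$ \emph{regular} if
$B(x)$ is simple and $\cC(x)$ has no parallel edges. For $n\geq4$ this means that $B(x)$ is
simple and standard. The regular points form an open set. By Lemma \ref{lm:rigid}, $\Phi$ is a
local diffeomorphism at each of them.

\begin{cor}\label{cor:unhinge}
Let $V\subset\cM_n$ be open, and let $U$ be a non-empty open and closed subset of
$\Phi^{-1}(V)$. Then $U$ contains a regular point.
\end{cor}

\begin{proof}
The simple configurations are dense. Among those in $U$, choose one for which the number of
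adjacent pairs of faces is largest. Suppose that it has parallel edges. The corresponding hinge
segment lies in $U$, and so does a configuration slightly beyond its end. By Lemma
\ref{lm:end} this configuration is simple, with $e_1$ replaced by $cd$. The pair $ab$ is still
adjacent. The pair $cd$ was not adjacent before, since $e_1\cup e_2$ separated $c$ from $d$.
This contradicts our choice.
\end{proof}

\section{Counting preimages}\label{sec:count}

\paragraph{Outline.}

Call $x$ a \emph{hinge point} if it lies on a hinge segment whose triangulation has exactly one
pair of parallel edges. Call $x$ \emph{good} if it is a regular point, a flip point or a hinge
point. Theorem \ref{tm:main} follows from three lemmas.

\begin{lemma}\label{lm:codim}
The image of the points which are not good is contained in a countable union
$\Sigma\subset\cM_n$ of submanifolds of codimension at least $2$.
\end{lemma}

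\begin{lemma}\label{lm:local}
Let $x$ be good. Let $J$ be the hinge segment through $x$ if $x$ is a hinge point, and
$J=\{x\}$ otherwise. Then $J$ has arbitrarily small neighborhoods $U$ such that
$U\cap\Phi^{-1}(g)$ is non-empty and connected for all $g$ near $\Phi(x)$, and is equal to $J$
for $g=\Phi(x)$.
\end{lemma}

\begin{lemma}\label{lm:one}
For each $n\geq3$, some fiber of $\Phi$ consists of a single regular point.
\end{lemma}

\paragraph{Proof of Lemma \ref{lm:codim}.}

There are finitely many triangulations $\tau$. For each of them we bound the dimension of the
possible vectors of chords $(|x_i-x_j|)_{ij\in\tau}$, which will lie in semi-algebraic sets.

Three distinct points lie on at most two unit spheres. So the condition that four given centers
lie on a unit sphere has codimension $1$. Two such conditions, for different quadruples, have
codimension $2$. So does the condition that four centers are concyclic. We may therefore assume
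that all cells are triangles, except possibly for one quadrilateral with non-coplanar centers.

Suppose that all cells are triangles and that $x$ is not good. Then the $N$ edges join at most
$N-2$ different pairs, so the chords lie in a linear subspace of dimension at most $N-2$.

Suppose that there is a quadrilateral. If $\cC(x)$ has no parallel edges, then $x$ is a flip
point or, by Lemma \ref{lm:end}, a hinge point. If it has parallel edges, the chords depend only
on the shapes of the two sets $X_1$ and $X_2$, of sizes $n_1$ and $n_2$ with $n_1+n_2=n+2$.
These shapes have one distance in common, and one of them has four points on a unit sphere. They
depend on at most $(3n_1-6)+(3n_2-6)-2=N-2$ parameters. \qed

\paragraph{Proof of Lemma \ref{lm:local}.}

At a regular point $\Phi$ is a local diffeomorphism. In the two other cases we use the following
form of Cauchy's lemma: in a convex spherical quadrilateral with fixed sides, each diagonal is a
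strictly decreasing function of the other.

Let $x$ be a flip point, with quadrilateral $1234$. Let $y$ be the vector of the $N-1$ lengths
$\alpha_{ij}$ of the edges of $\cC(x)$, and let $s=\alpha_{13}$. By Lemma \ref{lm:flip}, $(y,s)$
are coordinates on $\cB_n$ near $x$, and $\partial\alpha_{24}/\partial s<0$. Near $\Phi(x)$ we
use as coordinates $y$ and the length of the geodesic diagonal $13$. Then
$\Phi(y,s)=(y,f(y,s))$, where $f$ is continuous.

If the quadrilateral is not cut, or is cut by $13$, then $f=s$. If it is cut by $24$, then $f$ is
a strictly decreasing function of $\alpha_{24}$, hence a strictly increasing function of $s$. So,
for fixed $y$, the function $f$ is a continuous selection from two strictly increasing continuous
functions. It is therefore strictly increasing, and $\Phi$ is a local homeomorphism.

Now let $J$ be a hinge segment, whose triangulation $\tau$ has a single pair of parallel edges
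$e_1,e_2$. Apply Lemma \ref{lm:rigid} at an interior point of $J$. It shows that $X_1$ and $X_2$
move rigidly under any velocities which preserve the edge lengths of $\tau$. Velocities on one
of these sets which preserve its own edge lengths can be extended to the other by a Killing
field. So each of $X_1,X_2$, with its edges, is an infinitesimally rigid framework. This holds
all along $J$, since their shapes do not change.

Let $y$ be the vector of lengths of the $N-2$ edges other than $e_1,e_2$. Let $s=\alpha_{ab}$,
and let $\varphi$ be the angle between $X_1$ and $X_2$ about the line $x_ax_b$. We have shown
that $(y,s,\varphi)$ are coordinates on a neighborhood $U$ of $J$, which we take to be a box.
Near $\Phi(x)$ we use the coordinates $(y,l_1,l_2)$, where $l_i$ is the length of the geodesic
$e_i$.

Fix $(y,s)$ and let $\varphi$ increase. On a closed interval $\tau$ is a triangulation of the
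configuration, and $l_1=l_2=s$. Beyond the upper end, $e_1$ is replaced by $cd$, while $l_2=s$
still holds. By Lemma \ref{lm:end} the diagonal $cd$ strictly decreases there, so $l_1$ strictly
increases from $s$. Symmetrically, below the lower end $l_1=s$, and $l_2$ strictly increases from
$s$ as $\varphi$ decreases.

Hence, for $(y,l_1,l_2)$ near $\Phi(x)$, a preimage in $U$ must have $s=\min(l_1,l_2)$. There is
exactly one preimage if $l_1\neq l_2$, and a segment of them if $l_1=l_2$. \qed

\paragraph{Proof of Lemma \ref{lm:one}.}

We argue by induction on $n$. For $n=3$ the Gauss image is a doubled triangle. The distances
between its cone points are the $\alpha_{ij}$, and they determine $x$.

Let $n\geq4$. Let $x\in\cB_{n-1}$ be a regular point which is alone in its fiber, and put
$g^0=\Phi(x)$. Choose a vertex $p$ of $B(x)$ and a point $u$ in the interior of its cell. There
are only countably many geodesics of length less than $\pi$ joining cone points of $g^0$, and we
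choose $u$ on none of them. Let $x^t$ be $x$ together with the point $p-(1+t)u$.

For small $t>0$ the new ball cuts off the vertex $p$ and creates a small triangular face. So
$x^t$ is a regular point of $\cB_n$. Its complex $\tau$ is $\cC(x)$ with one triangle divided
into three. As $t\to0$, the metric $g^t=\Phi(x^t)$ converges to $g^0$, with $u$ as the $n$-th
marked point. We claim that $x^t$ is alone in its fiber when $t$ is small.

Otherwise there are $z^t\neq x^t$ with $\Phi(z^t)=g^t$, for a sequence $t\to0$. By Lemma
\ref{lm:compact} we may assume that the $z^t$ have a common triangulation $\tau'$ and converge to
some $z$ for which $B(z)$ has interior points. The edge lengths of $\tau'$ then stay away from
$\pi$.

Suppose that a triangle of $\tau'$ degenerates. By Lemma \ref{lm:compact} its angle at $n$ tends
to $\pi$. Its two sides at $n$ are geodesics of $g^t$ ending at cone points, and their total
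length has a limit less than $\pi$. The cone angle at $n$ tends to $2\pi$, so their initial
directions become opposite. In the limit we obtain a geodesic of $g^0$ through $u$, of length
less than $\pi$, which reaches a cone point in both directions. This contradicts the choice of
$u$.

So no triangle degenerates, and Lemma \ref{lm:limit} applies. The isometries between
$\Phi(z^t)$ and $g^t$ subconverge to an isometry between the Gauss image of $B(z)$ and $g^0$,
which sends the vertex $n$ to $u$. Hence $B(z)$ has $n-1$ faces, with centers
$z_1,\dots,z_{n-1}$, and by induction we may assume that these centers form the configuration
$x$. The limit isometry is then the identity. The limit of $\tau'$ subdivides $\cC(x)$ and has
$u$ as its only additional vertex. So it is the limit of $\tau$, and $z=x^0$.

The edges of $\tau'$ and $\tau$ are now pairwise close geodesics of $g^t$, of length less than
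$\pi$ and with the same ends. So they coincide, and $z^t$ and $x^t$ have the same edge lengths.
But the framework $\tau$ is infinitesimally rigid at $x^0$. Indeed $x$ is regular, and the point
$p-u$ is not in the plane of its three neighbors. Since $z^t$ and $x^t$ both tend to $x^0$, they
are equal in $\cB_n$ for small $t$. This is a contradiction. \qed

\paragraph{Proof of Theorem \ref{tm:main}.}

Let $V\subset\cM_n$ be open and connected, and let $U$ be an open and closed subset of
$\Phi^{-1}(V)$. For $g\in V\setminus\Sigma$, let $\nu_U(g)$ be the number of components of
$U\cap\Phi^{-1}(g)$. This set is compact and consists of good points. By Lemma \ref{lm:local} it
is a finite union of points and hinge segments. By the same lemma and properness, $\nu_U$ is
locally constant. The set $V\setminus\Sigma$ is connected and dense in $V$, by Lemma
\ref{lm:codim}. So $\nu_U$ is constant.

Take first $V=\cM_n$ and $U=\cB_n$. The fibers near the one given by Lemma \ref{lm:one} are
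single points, so the constant is $1$. The image of $\Phi$ is therefore dense. It is closed by
properness, so $\Phi$ is surjective.

Suppose that the fiber over some $g\in\cM_n$ is the union of two disjoint non-empty compact
sets. By properness, $g$ has a connected neighborhood $V$ such that $\Phi^{-1}(V)$ is the
disjoint union of two non-empty open sets $U_1$ and $U_2$. By Corollary \ref{cor:unhinge} each of
them contains a regular point, and so its image contains an open set. Hence $\nu_{U_1}\geq1$ and
$\nu_{U_2}\geq1$. Their sum is $1$, a contradiction. This proves (1).

For (2) it is now enough to show that a standard $x$ is isolated in its fiber. Let $x^k\to x$
with $\Phi(x^k)=\Phi(x)$. We may assume that $\cC(x^k)$ is a fixed complex $\cC'$, with a fixed
triangulation. By Corollary \ref{cor:stable}, $\cC'$ is obtained from $\cC(x)$ by adding
diagonals. It has no parallel edges, because two faces of $B(x)$ always have connected
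intersection.

The edge lengths of the triangulation are coordinates near $\Phi(x)$, so they do not depend on
$k$ when $k$ is large. Neither do the shapes of the cells of $\cC'$. Thus the $x^k$ lie in one
real algebraic set $Y$, defined by fixing the distances between any two centers of a common
cell. By Lemma \ref{lm:rigid}, each $x^k$ is isolated in $Y$ modulo isometries. Since $Y$ has
finitely many components, the $x^k$ take finitely many values in $\cB_n$. So $x^k=x$ for large
$k$.

Finally, the points which are not regular form a closed set. Each of them has four centers on a
unit sphere, or two parallel edges of equal length. So their image is closed and has dimension at
most $N-1$. Every metric outside this image comes from a regular point. Since $\Phi$ is open at
regular points, (3) follows. \qed

\section{The hypotheses, and a narrower form of Question \ref{q:main}}

\paragraph{Vertices which are not simple.}

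The second statement of Corollary \ref{cor:angles} fails for general standard ball-polyhedra.
Take two convex plane quadrilaterals with the same sides, whose affine dependences are not
proportional; two kites will do. Four numbers are the squared distances from the corners of such
a quadrilateral to a point off its plane if they satisfy one linear equation and one inequality.
The coefficients of the equation are given by the affine dependence, and the inequality holds
after adding a large constant. So there are two non-congruent convex pyramids with the same edge
lengths.

For large $R$, move both bases onto spheres of radius $R$, keeping their sides. The two equations
are perturbed slightly and remain independent, so they still have a common solution. The balls of
radius $R$ centered at the vertices give two non-congruent standard ball-polyhedra, with the same
combinatorics and the same dihedral angles.

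\paragraph{The Euclidean metric.}

An $R$-convex polyhedron is determined by the spherical metric obtained by replacing its edges by
arcs of radius $R$. The induced Euclidean metric on its boundary does not play the same role. The
non-convex examples of Remark \ref{rk:examples} have cone angles less than $2\pi$, so by
Alexandrov's theorem their boundaries are isometric to those of convex polyhedra. This is why
Question \ref{q:main} fixes the combinatorics.

\paragraph{A remaining question.}

Our proof compares two polyhedra inside one space of metrics, and so it needs the same radius for
both. The next case of Question \ref{q:main} is the following.

\begin{qu}
Let $P$ be $R$-convex and let $P'$ be $R'$-convex, with $R\neq R'$. If they have the same
combinatorics and the same edge lengths, are they congruent?
\end{qu}

\end{document}
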